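\documentclass[11pt]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{Subsidies under shared complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the private complementarity $\kappa$ of a profile of monotone valuations and show that a subsidy of $2+\kappa$ dollars per agent eliminates envy. In particular, two dollars each suffice when every valuation is the sum of an arbitrary common set function and a private additive one. For these valuations this proves a conjecture of Brustle, Dippel, Narayan, Suzuki, and Vetta~\cite{brustle} up to a factor of two, where the best available bound was logarithmic in the number of agents. The conjecture itself remains open.
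\end{abstract}

\maketitle

We fix a set $N=\{1,\ldots,n\}$ of agents, with $n\geq2$, and a set $M$ of $m$ indivisible goods. For a function $f\colon 2^M\to\R$ and a good $g\notin S$, write $\partial_g f(S):=f(S\cup\{g\})-f(S)$. Agent $i$ has a \emph{valuation} $v_i\colon 2^M\to\R$ with $v_i(\emptyset)=0$ and
\[0\leq \partial_g v_i(S)\leq 1\quad\text{for all $S\subseteq M$ and $g\notin S$.}\]
Thus the valuations are \emph{monotone}, and no good ever adds more than one dollar to a bundle. We ask how much money must be handed out along with the goods so that nobody prefers another agent's share.

\begin{definition}
A \emph{partial allocation} is a list $A=(A_1,\ldots,A_n)$ of disjoint subsets of $M$, called \emph{bundles}. It is an \emph{allocation} if the bundles cover $M$. A vector of \emph{subsidies} $p\in\R_{\geq0}^n$ \emph{eliminates envy} for $A$ if
\[v_i(A_i)+p_i\geq v_i(A_j)+p_j\quad\text{for all $i,j\in N$.}\]
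\end{definition}

Halpern and Shah~\cite{halpern} posed the problem of bounding the subsidy for additive valuations. If there is a single good, worth one dollar to everybody, then $n-1$ agents must receive at least a dollar each. Brustle, Dippel, Narayan, Suzuki, and Vetta~\cite{brustle} proved that one dollar each suffices for additive valuations, and conjectured that a total of $n-1$ dollars suffices for all monotone valuations. One dollar each is also known to suffice when all marginal values are $0$ or $1$~\cite{barman}, and for additive mixtures of goods and chores~\cite{lu}.

For general monotone valuations, the total subsidy was bounded by $2(n-1)^2$ in~\cite{brustle} and, for $n\geq3$, by $(n^2-n-1)/2$ in~\cite{kawase}. Dupr\'e la Tour and Suzuki~\cite{dupre} gave the first subquadratic bound valid for every $n$. The best bound we know of is $O(\log n)$ per agent~\cite{logarithmic}, so it is still unknown whether the total is $O(n)$.

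We show that the logarithm can be removed even when the valuations are very far from additive, provided the agents agree, or nearly agree, on how the goods interact. The following quantity measures their disagreement.

\begin{definition}\label{def:kappa}
For a good $h$, let
\[\kappa_h:=\max\bigl|\partial_h\partial_g(v_i-v_j)(S)\bigr|,\]
where the maximum is over agents $i,j$, goods $g\neq h$, and sets $S\subseteq M\setminus\{g,h\}$, and an empty maximum is $0$. For $T\subseteq M$ put $\kappa(T):=\sum_{h\in T}\kappa_h$. The \emph{private complementarity} of the valuations is $\kappa:=\kappa(M)$.
\end{definition}

Our Theorem~\ref{thm:main} says that $2+\kappa$ dollars per agent always suffice, and that a suitable allocation can be found in polynomial time. So the worst-case total subsidy is $\Theta(n)$ whenever $\kappa$ is bounded. This falls short of the conjecture in two ways. It loses a factor of two when $\kappa=0$, and it improves the order of the bound in~\cite{logarithmic} only when $\kappa=o(\log n)$.

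\begin{example}\label{ex:classes}
The following valuations have bounded private complementarity. In each case we assume that the marginal values of the $v_i$ lie in $[0,1]$.
\begin{enumerate}
\item Additive valuations have $\kappa=0$, and so do identical monotone valuations.
\item More generally, $\kappa=0$ exactly when every difference $v_i-v_j$ is additive, that is, when $v_i=c+a_i$ for one set function $c$ and additive functions $a_i$. We then say that the agents have \emph{shared complementarities}. The function $c$ need not be submodular, subadditive, or superadditive.
\item Let $v_i(S)=c(S)+m\,\phi_i(w_i(S)/m)$, where $c$ is any set function, $w_i$ is additive with values in $[0,1]$ on single goods, and $\phi_i$ is twice continuously differentiable on $[0,1]$ with $|\phi_i''|\leq K$. The second differences of $v_i-c$ are at most $K/m$ in absolute value, so $\kappa\leq 2K$. $\square$
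\end{enumerate}
\end{example}

In \S\ref{sec:tight}, we allocate all but at most $n-1$ goods with one dollar per agent; this uses only monotonicity. In \S\ref{sec:prices}, we assign the remaining goods in a single round, at the cost of a second dollar and an error controlled by $\kappa$. In \S\ref{sec:size}, we remove the error and prove Theorem~\ref{thm:main}.

\section{Tight steps and partial allocations}\label{sec:tight}

\begin{definition}
A pair $(A,p)$ is \emph{admissible} if $A$ is a partial allocation and $p\in[0,1]^n$ eliminates envy for $A$. The \emph{utility} of agent $i$ is $u_i:=v_i(A_i)+p_i$. A \emph{step} is an ordered pair $(i,j)$ of agents, and its \emph{slack} is
\[s(i,j):=u_i-v_i(A_j)-p_j\geq0.\]
A step is \emph{tight} if its slack is zero. An agent $r$ is a \emph{root} if $p_r=1$.
\end{definition}

If $(i,j)$ is tight, then $i$ can take over the bundle and subsidy of $j$ with no change in utility. We first raise the subsidies until there are many such steps.

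\begin{lemma}\label{lem:raise}
If $(A,p)$ is admissible, then there is an admissible pair $(A,p')$ in which every agent can be reached from a root by a sequence of tight steps.
\end{lemma}

\emph{Proof}: Let $d(i,j)$ be the least total slack of a sequence of steps from $i$ to $j$, so that $d(j,j)=0$. Define
\[\delta_j:=\min_{i\in N}\bigl(1-p_i+d(i,j)\bigr),\qquad p'_j:=p_j+\delta_j.\]
Then $0\leq\delta_j\leq1-p_j$, so $p'\in[0,1]^n$. The slack of $(i,j)$ under $p'$ is $s(i,j)+\delta_i-\delta_j$, which is nonnegative by the triangle inequality. Hence $(A,p')$ is admissible.

Fix $j$, let $i$ attain the minimum defining $\delta_j$, and let $i=i_0,\ldots,i_t=j$ be a sequence of total slack $d(i,j)$. For each $k$ we have
\[\delta_{i_k}=1-p_i+s(i_0,i_1)+\cdots+s(i_{k-1},i_k),\]
since a smaller value of $\delta_{i_k}$ would give a smaller value of $\delta_j$. So $p'_i=1$, and all the steps of the sequence are tight under $p'$. $\square$

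\medskip

The next argument exchanges the dollar held by a root for a good. It adapts to subsidies the cycle of sources and most envious agents used by Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{charity}, which in turn builds on the envy cycles of Lipton, Markakis, Mossel, and Saberi~\cite{lipton}.

\begin{thm}\label{thm:grow}
Suppose $(A,p)$ is admissible and at least $n$ goods are unallocated. Then there is an admissible pair whose bundles contain all the goods allocated by $A$ and at least one more.
\end{thm}

\emph{Proof}: By Lemma~\ref{lem:raise} we may assume that every agent is reachable from a root by tight steps. Choose a spanning forest of tight steps in which each tree contains exactly one root and is directed away from it.

There are at most $n$ roots, so we may give each root $r$ its own unallocated good $g_r$. Put
\[B_r:=A_r\cup\{g_r\},\qquad q_r:=\min_{i\in N}\bigl(u_i-v_i(B_r)\bigr).\]
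Every agent $i$ has $u_i\geq v_i(A_r)+1\geq v_i(B_r)$, so $q_r\geq0$. Taking $i=r$ gives $q_r\leq 1-\partial_{g_r}v_r(A_r)\leq1$. Let $y_r$ be an agent attaining the minimum, and let $f(r)$ be the root of the tree containing $y_r$.

The map $f$ sends the finite nonempty set of roots to itself, so it permutes some nonempty set $C$ of roots. For $r\in C$, let $P_r$ be the path in the forest from $f(r)$ to $y_r$. These paths lie in different trees and are therefore disjoint. On each $P_r$, give every agent other than $y_r$ the old bundle and subsidy of the next agent on the path, and give $y_r$ the bundle $B_r$ with subsidy $q_r$. All other agents keep what they have.

The old bundles that nobody now holds are the $A_{f(r)}$ with $r\in C$, which are the $A_r$ with $r\in C$. Each has been replaced by $B_r$. So we have a partial allocation containing the old goods and $|C|$ new ones, with subsidies in $[0,1]$.

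Every agent $i$ still has utility $u_i$, by the tightness of the steps and the choice of $y_r$. An old bundle with its subsidy is worth at most $u_i$ to agent $i$, and so is $B_r$ with the subsidy $q_r$. Thus the new pair is admissible. $\square$

\begin{cor}\label{cor:partial}
There is an admissible pair that leaves fewer than $n$ goods unallocated.
\end{cor}

\emph{Proof}: Start with empty bundles and zero subsidies, and apply Theorem~\ref{thm:grow} for as long as possible. $\square$

\section{Assignment prices and the remaining goods}\label{sec:prices}

Theorem~\ref{thm:grow} may need a separate good for every root, so the last few goods call for a different method. We will sell them, at most one to each agent, according to their values as single goods.

\begin{definition}
Let $W$ be a real $n\times n$ matrix whose rows are indexed by the agents. A vector $p\in\R^n$ \emph{clears} $W$ if there is a bijection $\sigma$ from rows to columns such that
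\[W_{i\sigma(i)}+p_{\sigma(i)}\geq W_{ij}+p_j\quad\text{for all $i,j$.}\]
The \emph{spread} of $p$ is $\max_jp_j-\min_jp_j$.
\end{definition}

Adding a constant to $p$ does not affect whether it clears $W$. If $W_{ij}=v_i(B_j)$ and a nonnegative $p$ clears $W$, then giving agent $i$ the bundle $B_{\sigma(i)}$ and the subsidy $p_{\sigma(i)}$ eliminates envy. The following is the duality theorem for the assignment problem; see Kuhn~\cite{kuhn} or Shapley and Shubik~\cite{shapley}.

\begin{thm}\label{thm:assignment}
Every real square matrix is cleared by some vector. Such a vector and a corresponding bijection can be found in polynomial time.
\end{thm}

For additive valuations, a union of rounds of optimal assignments can be made envy-free because each round can; this observation underlies the algorithm of~\cite{brustle}. We need it for only one round. An interaction between a good and a bundle that is the same for all agents does no harm in that round, because it can be charged to the bundle's subsidy.

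\begin{prop}\label{prop:round}
Let $(A,p)$ be admissible, with fewer than $n$ goods unallocated. Then there are an allocation $B$ and a matrix $W$ satisfying:
\begin{enumerate}
\item some vector in $[0,2]^n$ clears $W$;\label{cond:clear}
\item for each $j$, some interval of length $\kappa(A_j)$ contains $0$ and all of the numbers $v_i(B_j)-W_{ij}$ for $i\in N$.\label{cond:error}
\end{enumerate}
\end{prop}

\emph{Proof}: Form a set of $n$ \emph{objects} consisting of the unallocated goods and at least one \emph{blank}. Put $a_i(x):=v_i(\{x\})$ if $x$ is a good, and $a_i(x):=0$ if $x$ is a blank. By Theorem~\ref{thm:assignment}, we can list the objects as $x_1,\ldots,x_n$ and choose prices $\pi_1,\ldots,\pi_n$ so that
\begin{equation}\label{eq:prices}
a_i(x_i)-\pi_i\geq a_i(x_j)-\pi_j\quad\text{for all $i,j$.}
\end{equation}
By \eqref{eq:prices} all blanks have the same price, which we may take to be $0$. Fix an agent $z$ for whom $x_z$ is a blank. Applying \eqref{eq:prices} to the pairs $(z,j)$ and $(j,z)$ gives
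\begin{equation}\label{eq:between}
a_z(x_j)\leq\pi_j\leq a_j(x_j)\quad\text{for all $j$.}
\end{equation}

If $x_j$ is a blank, put $B_j:=A_j$ and $c_j:=0$. If $x_j$ is a good $g$, put $B_j:=A_j\cup\{g\}$, and choose $c_j$ as follows. For each agent $i$ let
\[\eta_{ij}:=\partial_gv_i(A_j)-a_i(g).\]
By \eqref{eq:between},
\[\eta_{zj}+\pi_j\geq\partial_gv_z(A_j)\geq0\qquad\text{and}\qquad \eta_{jj}+\pi_j\leq\partial_gv_j(A_j)\leq1.\]
So the closed interval with endpoints $\eta_{zj}+\pi_j$ and $\eta_{jj}+\pi_j$ meets $[0,1]$. Choose $c_j$ between $\eta_{zj}$ and $\eta_{jj}$ with $c_j+\pi_j\in[0,1]$.

The list $B$ is an allocation, and $c_j+\pi_j\in[0,1]$ for every $j$. Define
\[W_{ij}:=v_i(A_j)+a_i(x_j)+c_j,\qquad p'_j:=p_j+1-(c_j+\pi_j).\]
Then $p'\in[0,2]^n$, and
\[W_{ij}+p'_j=\bigl(v_i(A_j)+p_j\bigr)+\bigl(a_i(x_j)-\pi_j\bigr)+1.\]
For fixed $i$, both bracketed terms are maximized at $j=i$. This proves (\ref{cond:clear}).

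If $x_j$ is a blank, then $v_i(B_j)=W_{ij}$ for all $i$. If $x_j$ is a good $g$, then $v_i(B_j)-W_{ij}=\eta_{ij}-c_j$. Write $A_j=\{h_1,\ldots,h_t\}$. For any two agents $i$ and $l$,
\begin{align*}
\eta_{ij}-\eta_{lj}&=\partial_g(v_i-v_l)(A_j)-\partial_g(v_i-v_l)(\emptyset)\\
&=\sum_{k=1}^{t}\partial_{h_k}\partial_g(v_i-v_l)(\{h_1,\ldots,h_{k-1}\}),
\end{align*}
which is at most $\kappa(A_j)$ in absolute value. Since $c_j$ lies between two of the numbers $\eta_{ij}$, condition (\ref{cond:error}) follows. $\square$

\section{Size of the subsidy}\label{sec:size}

If $\kappa=0$, then $W_{ij}=v_i(B_j)$ and we are done. In general we correct $W$ one column at a time, reassigning the bundles as we go. Each correction is a single augmentation of the Hungarian method~\cite{kuhn}, and we only need to track its effect on the spread.

\begin{lemma}\label{lem:column}
Suppose a vector of spread at most $b$ clears $W$. Let $W'$ agree with $W$ outside column $j$, and suppose $-\alpha\leq W'_{ij}-W_{ij}\leq\beta$ for all $i$, where $\alpha,\beta\geq0$. Then a vector of spread at most $b+\alpha+\beta$ clears $W'$.
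\end{lemma}

\emph{Proof}: Let $p\in[0,b]^n$ clear $W$. After relabeling the rows, we may assume that the corresponding bijection is the identity. Put $u_i:=W_{ii}+p_i$. Let $q_l:=p_l$ for $l\neq j$, and let
\[q_j:=\min_i\,(u_i-W'_{ij})\geq p_j-\beta.\]
The numbers $s(i,l):=u_i-W'_{il}-q_l$ are nonnegative, and $s(l,l)=0$ for $l\neq j$.

For each $l$, let $d_l$ be the minimum of $s(i_0,i_1)+\cdots+s(i_{t-1},i_t)$ over all sequences $j=i_0,i_1,\ldots,i_t=l$ with $t\geq1$ and $i_1,\ldots,i_{t-1}\neq j$. Put $D:=d_j$. The sequence $j,j$ shows that
\begin{equation}\label{eq:D}
0\leq D\leq s(j,j)\leq p_j+\alpha-q_j\leq\alpha+\beta.
\end{equation}
Define $e_l:=\min(d_l,D)$ for every $l$. Define $f_j:=0$, and $f_i:=e_i$ for $i\neq j$. Then
\[e_l\leq f_i+s(i,l)\quad\text{for all $i,l$.}\]
Indeed, for $i=j$ this follows from $d_l\leq s(j,l)$. For $i\neq j$ it is clear if $e_i=D$, and otherwise it follows from $d_l\leq d_i+s(i,l)$. So the vector $p':=q+e$ satisfies
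\begin{equation}\label{eq:bound}
W'_{il}+p'_l\leq u_i+f_i\quad\text{for all $i,l$,}
\end{equation}
with equality when $l=i\neq j$.

Choose a sequence $j=i_0,\ldots,i_t=j$ attaining $D$. As $s\geq0$, we may take $i_0,\ldots,i_{t-1}$ to be distinct. For $1\leq k\leq t$, the first $k$ terms of its sum add up to $d_{i_k}$, which is at most $D$. Hence equality holds in \eqref{eq:bound} for each pair $(i_{k-1},i_k)$. Assign column $i_k$ to row $i_{k-1}$ for $1\leq k\leq t$, and let the other rows keep their columns. This bijection shows that $p'$ clears $W'$.

Finally, by \eqref{eq:D} and the lower bound on $q_j$,
\[0\leq p'_l\leq b+D\quad\text{for $l\neq j$},\qquad D-\beta\leq p'_j\leq b+\alpha.\]
So two entries of $p'$ differ by at most $b+\max(D,\alpha,\beta)\leq b+\alpha+\beta$. $\square$

\medskip

We can now combine the three stages.

\begin{thm}\label{thm:main}
For any monotone valuations with marginal values at most $1$, there are an allocation and subsidies $p$ that eliminate envy and satisfy
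\[0\leq p_i\leq 2+\kappa\quad\text{for all $i$},\qquad \sum_{i=1}^np_i\leq(2+\kappa)(n-1).\]
They can be found with a number of value queries and arithmetic operations polynomial in $n$ and $m$, without knowing $\kappa$.
\end{thm}

\emph{Proof}: Take $A$ from Corollary~\ref{cor:partial}, and then take $B$ and $W$ from Proposition~\ref{prop:round}. For $j=1,\ldots,n$ in turn, replace column $j$ of $W$ by $(v_i(B_j))_{i\in N}$ and apply Lemma~\ref{lem:column}. By condition (\ref{cond:error}) we may take $\alpha+\beta=\kappa(A_j)$ at the $j$th application. Since the $A_j$ are disjoint, the matrix $(v_i(B_j))$ is cleared by a vector of spread at most
\[2+\sum_{j=1}^n\kappa(A_j)\leq2+\kappa.\]
Subtract its least entry from every entry, and hand out the bundles and subsidies by the corresponding bijection. One subsidy is $0$, so both bounds hold.

Theorem~\ref{thm:grow} is applied at most $m$ times, and each application needs $O(n^2)$ value queries and a shortest-path computation. The rest of the construction is one assignment problem and $n$ more shortest-path computations. None of these steps refers to $\kappa$. $\square$

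\begin{cor}\label{cor:shared}
If the agents have shared complementarities, then two dollars each eliminate envy. The worst-case total subsidy for such valuations lies between $n-1$ and $2(n-1)$.
\end{cor}

\emph{Proof}: The upper bound is Theorem~\ref{thm:main} with $\kappa=0$. For the lower bound, take a single good worth one dollar to every agent. $\square$

\medskip

In the same way, $2+2K$ dollars each suffice for the valuations in Example~\ref{ex:classes}(3), for all $n$ and $m$.

\begin{remark}
Private interactions among any $n$ goods cost nothing. More precisely, let $X\subseteq M$ with $|X|\leq n$. Theorem~\ref{thm:main} remains true if the maximum in Definition~\ref{def:kappa} is taken only over $g\notin X$, provided the algorithm is given $X$.

To see this, put the goods of $X$ in different bundles and apply Theorem~\ref{thm:assignment}. All bundle values lie in $[0,1]$, so the clearing vector has spread at most $1$, and we obtain an admissible pair. Start the proof of Corollary~\ref{cor:partial} from this pair. The goods left for Proposition~\ref{prop:round} then lie outside $X$, and its proof uses second differences only for those goods $g$.
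\end{remark}

We do not know whether two dollars can be lowered to one in Corollary~\ref{cor:shared}. Nor do we know whether the term $\kappa$ in Theorem~\ref{thm:main} can be replaced by a constant, which would establish the conjecture of~\cite{brustle} up to a constant factor. In our construction that term is spent entirely on the fewer than $n$ goods left by Corollary~\ref{cor:partial}.

\end{document}
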